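\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,times}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathbf Q}
\newcommand{\M}{\mathbf M}
\newcommand{\F}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\rev}{\leftarrow}
\newcommand{\one}{\mathbf 1}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{tv}}}
\newcommand{\hyp}[1]{\textup{\textbf{[H-#1]}}}
\newcommand{\pe}{\mathsf e}
\newcommand{\ps}{\mathsf s}
\newcommand{\pt}{\mathsf t}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Sharp error rates for the filtering and marginal smoothing distributions in irreducible nonparametric hidden Markov models}
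\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study filtering and smoothing in a finite state space hidden Markov model whose parameters are known up to an error $\eps$ in $\mathrm L^1$. De Castro, Gassiat and Le Corff showed that the error on the posterior distributions is $O(\eps)$, uniformly in time, if all transition probabilities are positive. We determine the exact order of the smallest achievable error for every irreducible model. It is of order $\eps$ if and only if Kaijser's subrectangularity condition holds. It tends to zero if and only if the rank one condition of Kochman and Reeds holds. Between the two, it is $\eps$ times a forgetting time, which is of order $\log(1/\eps)$ under a moment condition. This last regime does occur in identifiable models. In all cases the optimal order is attained by the forward-backward algorithm with slightly inflated transition probabilities. Convergence rates for nonparametric estimators follow, with zeros allowed in the transition matrix.
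\end{abstract}

\section{Introduction}
\subsection{Context and motivations}
In a hidden Markov model (HMM), a Markov chain $(X_j)_{j\ge1}$ with transition matrix $\Q$ is seen through conditionally independent observations $Y_j$ with densities $f_{X_j}$. The states are inferred from the filtering distributions $\P(X_k\in\cdot\,|Y_{1:k})$ and the marginal smoothing distributions $\P(X_k\in\cdot\,|Y_{1:n})$. In practice these are computed from estimated parameters, and one needs to know how much error this creates over a long record.

De Castro, Gassiat and Le Corff \cite[Theorem~2.4]{DGL} bound the expected error, uniformly in time, by the $\mathrm L^1$ error of the estimators. They assume stationarity and $\delta^\star:=\min_{x,x'}\Q(x,x')>0$. Their constant is of order $(\delta^\star)^{-3}$, and for smoothing it is further divided by the smallest estimated transition probability. This result is used for multiple testing in \cite{ACG}, and plug-in clustering is studied in \cite{GKN}. The estimators themselves have been much improved \cite{BJR,DGLac,Leh,ACG,AGN}. Those of \cite{DGL,ACG} need only an invertible, irreducible and aperiodic $\Q$ and linearly independent densities. Thus a model with forbidden transitions can be estimated, but is not covered by the bound on the posterior distributions.

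Robustness of filters is usually derived from a mixing condition on the signal \cite{LO,CvH07,CF}. Forgetting of the initial law is known under weaker conditions: for primitive matrices with positive densities \cite{LM}, for path-mergeable states \cite{Tra}, and under observability \cite{GMR}. For linearly independent emission laws on a finite alphabet, Even-Dar, Kakade and Mansour \cite{EKM} control the effect of parameter errors. In that setting an upper bound $\eps\log(1/\eps)$ can be deduced from the exponential stability theorem of Golowich, Moitra and Rohatgi \cite{GMR} by truncating the past. To our knowledge, it was not known when the linear bound holds, nor whether a logarithm is ever needed.

\subsection{Contribution}
We answer these questions for all irreducible models.
\begin{enumerate}[-]
\item We introduce a forgetting time and bound the plug-in error by $\eps$ times this time (Theorem~\ref{th:upper}). The chain need not be stationary or aperiodic. The smallest estimated transition probability enters only through its logarithm.
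\item We prove that no procedure does better (Theorem~\ref{th:exact}). The resulting classification (Corollary~\ref{cor:tri}) is governed by two conditions that come from Blackwell's problem on the invariant measures of the filter. The first is due to Kaijser \cite{Kai}. The second is due to Kochman and Reeds \cite{KR}, and Chigansky and van Handel \cite{CvH10} proved it equivalent to unique ergodicity and to stability of the filter.
\end{enumerate}
The linear bound therefore extends to every irreducible and aperiodic chain whose emission densities are all positive on a common set of positive measure. It does not extend to all the models that the spectral method of \cite{DGL} can estimate.

Several tools are borrowed. Mixing the estimate with the uniform law appears in \cite{EKM}. The stopping time argument of Appendix~\ref{app:cond} is modelled on \cite{CvH10}. The use of the second exterior power to turn convergence into exponential convergence comes from the work of Benoist, Fraas, Pautrat and Pellegrini on quantum trajectories \cite{BFPP}. The conditioned chains are coupled as in \cite{Tra}.

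\subsection{Outline of the paper}
Section~\ref{sec:main} contains the main results. Section~\ref{sec:est} applies them to nonparametric estimators. Section~\ref{sec:ex} gives simple criteria and examples of each regime. The longer proofs are in the appendices.

\section{Main results}\label{sec:main}
\subsection{Notations and setting}
Let $\X=\{1,\dots,K\}$ with $K\ge2$, and let $\Y$ be a Borel subset of $\mathbb R^D$. Integrals are taken with respect to Lebesgue measure on the relevant power of $\Y$. Measures on $\X$ are row vectors, $e_x$ is the unit mass at $x$, $|u|$ is the $\ell^1$ norm, and $\tv{u}:=|u|/2$. For nonnegative vectors set $\bar u:=u/|u|$ and $d(u,v):=\tv{\bar u-\bar v}\in[0,1]$. If $u=0$, then $\bar u$ may be any probability vector. Since $|u-|u|\bar v|\le|u-v|+\big||u|-|v|\big|$, we have, whatever this choice,
\begin{equation}\label{eq:basic}
|u|\,d(u,v)\le|u-v|\,.
\end{equation}

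A model is a pair $\theta=(\Q,f)$ made of a transition matrix and probability densities $(f_x)_{x\in\X}$. Define
\[
\Delta(\theta,\theta'):=\max_x|e_x(\Q-\Q')|+\max_x\|f_x-f'_x\|_1\,,\qquad \mathcal B(\theta,\eps):=\{\theta':\Delta(\theta,\theta')\le\eps\}\,.
\]
Let $\F(y):=\Diag[(f_x(y))_x]$, $\M(y):=\F(y)\Q$ and $\M_{s:t}:=\M(y_s)\cdots\M(y_t)$. We write $\P_\mu$ when $X_1\sim\mu$, and $\P_x$ when $\mu=e_x$. Under $\P_\mu$, the joint density of $(Y_{1:n},X_{n+1})$ is $\mu\M_{1:n}$. Changing one factor at a time gives
\begin{equation}\label{eq:tele}
\int|\mu\M_{1:n}-\mu'\M'_{1:n}|\le|\mu-\mu'|+n\Delta(\theta,\theta')\,.
\end{equation}
The predictive, filtering and marginal smoothing distributions are denoted by $\nu_k:=\P_\mu(X_k\in\cdot\,|Y_{1:k-1})$, $\phi_k$ and $\phi_{k|n}$.

Their plug-in versions $\wh\nu_k$, $\wh\phi_k$ and $\wh\phi_{k|n}$ are computed from a model $\wh\theta$ and an initial law $\wh\mu$. We always suppose that $\wh\mu$ has positive entries and that
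\[
\wh\delta:=\min_{x,x'}\wh\Q(x,x')>0\,.
\]
An observation at which every $\wh f_x$ vanishes is treated as missing. The recursions are then always defined, and $\wh\nu_k(x)\ge\wh\delta$ for $k\ge2$.

Let $\sigma_1\ge\sigma_2$ be the two largest singular values of a matrix. The \emph{pattern} of a nonnegative matrix is the set of positions of its positive entries. Consider the following assumptions on a model.
\begin{itemize}
\item[\hyp{irr}] $\Q$ is irreducible.
\item[\hyp{rank}] For every $\zeta>0$ there is an $n$ such that $\M_{1:n}\neq0$ and $\sigma_2(\M_{1:n})\le\zeta\sigma_1(\M_{1:n})$ on a set of positive measure.
\item[\hyp{rect}] There are an $n$ and nonempty $I,J\subset\X$ such that $\M_{1:n}$ has pattern $I\times J$ on a set of positive measure.
\item[\hyp{log}] $\int(\max_xf_x)\log\kappa<\infty$, where $\kappa(y)$ is the ratio of the largest to the smallest nonzero value of $f_x(y)$.
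\end{itemize}
Assumptions \hyp{rank} and \hyp{rect} are the conditions of \cite{KR} and \cite{Kai}, written so that null sets play no role. Under \hyp{irr}, $\pi$ is the stationary distribution. The time reversal $\theta^\rev=(\Q^\rev,f)$ is defined by $\Q^\rev(x,x'):=\pi(x')\Q(x',x)/\pi(x)$. Near an irreducible model, $\pi$ and $\theta^\rev$ are Lipschitz functions of $\theta$.

For $0<\lambda\le1/2$, set $\Phi_\lambda(u,v):=|u|^{1-\lambda}|v|^\lambda d(u,v)$ and
\[
\gamma_n(\lambda):=\sup_{\mu,\nu}\int\Phi_\lambda(\mu\M_{1:n},\nu\M_{1:n})\,,\qquad
T(\lambda):=\inf\{n\ge1:\gamma_n(\lambda)\le1/60\}\,,
\]
where $\mu,\nu$ range over probability vectors and $\inf\emptyset=\infty$. The integral equals $\E_\mu[R^\lambda d]\le1$, where
\begin{equation}\label{eq:R}
R=|\nu\M_{1:n}|/|\mu\M_{1:n}|\qquad\text{and}\qquad d=d(\mu\M_{1:n},\nu\M_{1:n})\,.
\end{equation}
Thus the \emph{forgetting time} $T(\lambda)$ is the time after which a wrong initial law has been either forgotten or contradicted by a likelihood ratio of order $e^{-1/\lambda}$. The forgetting time of $\theta^\rev$ is written $T^\rev$. Numerical constants have not been optimized.

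\subsection{Preliminary results}
The first proposition makes no assumption on the true model. It is proved, together with the second, in Appendix~\ref{app:filt}.

\begin{proposition}\label{prop:filt}
Let $\Delta=\Delta(\theta,\wh\theta)$. If $m\ge1$ and $\lambda\in(0,1/2]$ satisfy $\wh\gamma_m(\lambda)\le\wh\delta^{\,\lambda}/4$, then for all $k\ge1$,
\[
\E_\mu\tv{\nu_k-\wh\nu_k}\le|\mu-\wh\mu|+3m\Delta\,,\qquad
\E_\mu\tv{\phi_k-\wh\phi_k}\le2|\mu-\wh\mu|+7m\Delta\,.
\]
\end{proposition}

\begin{proposition}\label{prop:smooth}
Assume \hyp{irr}, and let $\widetilde\pi$ be the stationary distribution of $\wh\Q$. Let $b_k$ and $\wh b_k$ be the predictive distributions of $\theta^\rev$ and $\wh\theta^\rev$, started from $\pi$ and $\widetilde\pi$, after reading $Y_n,\dots,Y_{k+1}$. Then for $1\le k\le n$,
\[
\E_\mu\tv{\phi_{k|n}-\wh\phi_{k|n}}\le\frac{2\E_\mu\tv{\nu_k-\wh\nu_k}+2\E_\pi\tv{b_k-\wh b_k}+\Delta(\theta,\wh\theta)}{\min_x\pi(x)}+\max_x\Big|\frac1{\pi(x)}-\frac1{\widetilde\pi(x)}\Big|\,.
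\]
\end{proposition}

The next lemma, proved in Appendix~\ref{app:gamma}, allows us to check the hypothesis of Proposition~\ref{prop:filt} from a nearby model.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}[(i)]
\item For any two models, $\gamma'_n(\lambda)\le\gamma_n(\lambda)+4(n\Delta(\theta,\theta'))^\lambda$.
\item If $0<\lambda'\le\lambda\le1/16$ and $\gamma_n(\lambda)\le1/30$, then for all $k\ge1$,
\[
\gamma_{kn}(\lambda')\le4e^{-1/(2\lambda)}+e^{-k\lambda'/\lambda}\,.
\]
In particular, $T(\lambda')\le\lceil5\lambda/\lambda'\rceil\,T(\lambda)$ whenever $0<\lambda'\le\lambda\le1/16$.
\end{enumerate}
\end{lemma}

Finally, Appendix~\ref{app:cond} describes the growth of the forgetting time.

\begin{proposition}\label{prop:time}
Assume \hyp{irr}. The following hold for $\lambda\in(0,1/16]$, with positive constants $c,C$ that depend only on the model.
\begin{enumerate}[(i)]
\item If \hyp{rank} holds, $T(\lambda)\le C/\lambda$. If it fails, $T(\lambda)=\infty$.
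\item If \hyp{rect} holds, $T(\lambda)\le C$. In particular, \hyp{rect} implies \hyp{rank}.
\item If \hyp{rect} fails, $T(\lambda)\to\infty$ as $\lambda\to0$. If moreover \hyp{log} holds, $T(\lambda)\ge c/\lambda$.
\item Each of \hyp{rank} and \hyp{rect} holds for $\theta$ if and only if it holds for $\theta^\rev$.
\end{enumerate}
\end{proposition}

\subsection{Uniform control of the posterior distributions}
Fix a reference model $\theta^\star$, with forgetting times $T$ and $T^\rev$. Set
\[
\lambda_\eps:=12/\log(1/\eps)\,,\qquad T^{\mathrm f}_\eps:=T(\lambda_\eps)\,,\qquad T^{\mathrm s}_\eps:=T(\lambda_\eps)+T^\rev(\lambda_\eps)\,.
\]

\begin{theorem}\label{th:upper}
Assume that $\theta^\star$ satisfies \hyp{irr} and \hyp{rank}. There exist $C$ and $\eps_0>0$, depending only on $\theta^\star$, with the following property. For all $\eps\le\eps_0$, all $\theta,\wh\theta\in\mathcal B(\theta^\star,\eps)$ and all initial laws $\mu,\wh\mu$, if the observations are drawn from $\theta$, then
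\begin{align*}
\sup_{k\ge1}\E_\mu\tv{\phi_k-\wh\phi_k}&\le C\Big\{|\mu-\wh\mu|+\eps\,T^{\mathrm f}_\eps\Big(1+\frac{\log(1/\wh\delta)}{\log(1/\eps)}\Big)\Big\}\,,\\
\sup_{1\le k\le n<\infty}\E_\mu\tv{\phi_{k|n}-\wh\phi_{k|n}}&\le C\Big\{|\mu-\wh\mu|+\eps\,T^{\mathrm s}_\eps\Big(1+\frac{\log(1/\wh\delta)}{\log(1/\eps)}\Big)\Big\}\,.
\end{align*}
\end{theorem}

\begin{proof}
Let $n_1=T(\lambda_\eps)$. By Proposition~\ref{prop:time}, $n_1=O(\log(1/\eps))$, so $n_1\Delta(\theta^\star,\wh\theta)\le\eps^{1/2}$ for small $\eps$. Lemma~\ref{lem:gamma}(i) then gives
\[
\wh\gamma_{n_1}(\lambda_\eps)\le1/60+4e^{-6}\le1/30\,.
\]
Take $\lambda'=\min\{\lambda_\eps,1/\log(1/\wh\delta)\}$ and $m=\lceil3\lambda_\eps/\lambda'\rceil n_1$. By Lemma~\ref{lem:gamma}(ii),
\[
\wh\gamma_m(\lambda')\le4e^{-8}+e^{-3}\le1/(4e)\le\wh\delta^{\,\lambda'}/4\,.
\]
Proposition~\ref{prop:filt} yields the first inequality, and the same bound for $\nu_k-\wh\nu_k$.

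The models $\theta^\rev$ and $\wh\theta^\rev$ are within $C\eps$ of $(\theta^\star)^\rev$, which satisfies \hyp{irr} and \hyp{rank}. Moreover $|\pi-\widetilde\pi|\le C\eps$, and the entries of $\wh\Q^\rev$ are at least $\wh\delta^2$. So the same argument bounds $b_k-\wh b_k$, with $T^\rev$ in place of $T$. Proposition~\ref{prop:smooth} gives the second inequality.
\end{proof}

\begin{remark}\label{rem:positive}
If $\delta^\star>0$, then \hyp{rect} holds with $n=1$, and $\wh\delta\ge\delta^\star/2$ once $\eps\le\delta^\star/2$. This recovers the linear bounds of \cite[Theorem~2.4]{DGL}, without the factor $1/\wh\delta$ in the smoothing bound. For filtering the constant can be made explicit. The Doeblin condition for the conditioned chain gives $\wh\gamma_m\le(1-\wh\delta)^m$, so Proposition~\ref{prop:filt} applies with $m=\lceil2/\wh\delta\rceil$ and small $\lambda$. The filtering constant is therefore $O(1/\delta^\star)$.
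\end{remark}

To state optimality, we allow any procedure that knows $\theta^\star$ and $\eps$. Define
\[
\omega^{\mathrm f}(\eps):=\sup_{n\ge1}\ \inf_\Psi\ \sup_{\theta\in\mathcal B(\theta^\star,\eps)}\E^\theta\tv{\Psi(Y_{1:n})-\phi^\theta_n}\,,
\]
where $\Psi$ ranges over measurable maps and the chain is stationary under each $\theta$. Define $\omega^{\mathrm s}(\eps)$ in the same way, with $\phi^\theta_{k|n}$ and a supremum over all $1\le k\le n$. The symbol $\asymp$ means that the ratio is bounded above and below as $\eps\to0$, by positive constants depending on $\theta^\star$.

\begin{theorem}\label{th:exact}
For every model $\theta^\star$ satisfying \hyp{irr},
\[
\omega^{\mathrm f}(\eps)\asymp\min\{1,\eps\,T^{\mathrm f}_\eps\}\qquad\text{and}\qquad\omega^{\mathrm s}(\eps)\asymp\min\{1,\eps\,T^{\mathrm s}_\eps\}\,.
\]
\end{theorem}

\begin{proof}
If \hyp{rank} fails, the times are infinite and the upper bounds are trivial. Otherwise apply Theorem~\ref{th:upper} with $\wh f=f^\star$, $\wh\mu=\pi^\star$ and $\wh\Q(x,x')=(1-\eps/2)\Q^\star(x,x')+\eps/(2K)$. The lower bounds are proved in Appendix~\ref{app:lower}.
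\end{proof}

Combining this with Proposition~\ref{prop:time} gives the classification.

\begin{corollary}\label{cor:tri}
Assume that $\theta^\star$ satisfies \hyp{irr}, and let $\omega$ be either $\omega^{\mathrm f}$ or $\omega^{\mathrm s}$.
\begin{enumerate}[(i)]
\item If \hyp{rect} holds, then $\omega(\eps)\asymp\eps$.
\item If \hyp{rank} holds and \hyp{rect} fails, then $\omega(\eps)/\eps\to\infty$ and $\omega(\eps)=O(\eps\log(1/\eps))$. Under \hyp{log}, $\omega(\eps)\asymp\eps\log(1/\eps)$.
\item If \hyp{rank} fails, then $\omega(\eps)\asymp1$.
\end{enumerate}
\end{corollary}

\section{Nonparametric estimation of the posterior distributions}\label{sec:est}
\subsection{From the risk of the estimators to the posterior risk}
As in \cite{DGL}, the observations come from the stationary model $\theta^\star$, an estimator $\wh\theta_p$ is computed from $Y_{1:p}$, and smoothing is performed on $Y_{p+1:p+n}$. The states of $\wh\theta_p$ may be relabelled by any permutation that depends on $Y_{1:p}$. Put $\eps_p:=\Delta(\theta^\star,\wh\theta_p)+1/p$. We run the forward-backward algorithm with the transition probabilities $(1-1/p)\wh\Q_p(x,x')+1/(Kp)$, started from their stationary distribution. The posterior risk, which includes filtering as the case $k=n$, is
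\[
\mathcal R_p:=\sup_{1\le k\le n<\infty}\E\big[\tv{\phi^\star_{k|n}(\cdot,Y_{p+1:p+n})-\wh\phi_{k|n}(\cdot,Y_{p+1:p+n})}\,\big|\,Y_{1:p}\big]\,.
\]

\begin{corollary}\label{cor:risk}
Assume \hyp{irr} and \hyp{rank}, and let $p\ge2$. Then $\mathcal R_p\le C\eps_p\log p$. Under \hyp{rect}, $\mathcal R_p\le C\eps_p\log p/\log(1/\eps_p)$ whenever $\eps_p\le1/2$. In that case, if $\E[\eps_p^2]\le r_p^2$ with $r_p\le p^{-\beta}$ for some $\beta>0$, then $\E[\mathcal R_p]=O(r_p)$.
\end{corollary}

\begin{proof}
Given $Y_{1:p}$, the law of the later observations is at most $1/\min_x\pi^\star(x)$ times their stationary law. Apply Theorem~\ref{th:upper} with $\eps=2\eps_p$ and $\wh\delta\ge1/(Kp)$, together with Proposition~\ref{prop:time}. When $2\eps_p>\eps_0$, use $\mathcal R_p\le1$. For the last claim, $\mathcal R_p\le2C\eps_p/\beta$ on $\{\eps_p\le p^{-\beta/2}\}$ for large $p$, and the complement has probability at most $r_p^2p^\beta\le r_p$.
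\end{proof}

\subsection{Rates for smooth emission densities}
The spectral method works under the following identifiability assumption, which implies \hyp{rank} by Proposition~\ref{prop:criteria} below.
\begin{itemize}
\item[\hyp{id}] $\Q^\star$ is invertible, irreducible and aperiodic, and the $f^\star_x$ are linearly independent.
\end{itemize}

\begin{corollary}\label{cor:rate}
Assume \hyp{id}, that $\Y=[0,1]^D$, and that each $f_x^\star$ is H\"older of known order $s>0$. There is an estimator for which $\mathcal R_p=O_\P(p^{-s/(2s+D)}\log p)$. Under \hyp{rect}, the same estimator satisfies $\mathcal R_p=O_\P(p^{-s/(2s+D)})$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:risk} it suffices to achieve $\eps_p=O_\P(p^{-s/(2s+D)})$. We add a linear step to a low dimensional spectral estimator, in the spirit of \cite{BJR,ACG}.

Use the spaces of piecewise polynomials of degree at most $\lfloor s\rfloor$ on dyadic partitions. The space of dimension $m$ has an orthonormal basis $(\varphi^m_a)_a$ with $\sum_a(\varphi^m_a)^2\le Cm$, and it approximates $f_x^\star$ within $Cm^{-s/D}$ in $\mathrm L^2$. Let $\mathbf O_m(a,x):=\langle f_x^\star,\varphi^m_a\rangle$. Take $m_0\asymp\log p$ and $m\asymp p^{D/(2s+D)}$. By \cite[Theorem~3.1]{DGL}, under \hyp{id} the spectral algorithm in dimension $m_0$ estimates $\Q^\star$, $\pi^\star$ and $\mathbf O_{m_0}$, up to a permutation, with errors $O_\P(m_0^{3/2}/\sqrt p)$.

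Let $A:=\Diag[\pi^\star]\Q^\star\mathbf O_{m_0}^\top$. The matrix $\mathbf O_{m_0}^\top\mathbf O_{m_0}$ tends to the Gram matrix of the $f_x^\star$, so the $K$-th singular value of $A$ is bounded below. Hence the pseudo-inverse $A^+$ is bounded, and its plug-in estimate satisfies $\|\wh A^+-A^+\|=O_\P(m_0^{3/2}/\sqrt p)$.

The matrix $\mathbf N(a,b):=\E[\varphi^m_a(Y_1)\varphi^{m_0}_b(Y_2)]$ equals $\mathbf O_mA$, so $\mathbf O_m=\mathbf NA^+$. Let $\wh{\mathbf N}$ be its empirical version and set $\wh{\mathbf O}_m:=\wh{\mathbf N}\wh A^+$. Since the finite chain is geometrically ergodic, the empirical mean of any $g(Y_t,Y_{t+1})$ has variance at most $C\E[g^2]/p$. The densities being bounded, this gives
\[
\E\|(\wh{\mathbf N}-\mathbf N)A^+\|_F^2\le Cm/p\,,\qquad\E\|\wh{\mathbf N}-\mathbf N\|_F^2\le Cmm_0/p\to0\,.
\]
As $\|\mathbf N\|\le C$, we obtain
\[
\wh{\mathbf O}_m-\mathbf O_m=(\wh{\mathbf N}-\mathbf N)A^++\wh{\mathbf N}(\wh A^+-A^+)=O_\P(\sqrt{m/p})\,.
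\]
The corresponding functions thus have $\mathrm L^2$ error, and hence $\mathrm L^1$ error, $O_\P(p^{-s/(2s+D)})$. Taking positive parts and normalizing at most doubles the $\mathrm L^1$ error, by the argument for \eqref{eq:basic}.
\end{proof}

For comparison, \cite[Corollary~2.5]{DGL} leads to $(\log p/p)^{s/(2s+3D)}$ when $\delta^\star>0$. The rate obtained in \cite{GKN} for the excess clustering risk is $(\log p/p)^{s/(2s+1)}$.

\begin{remark}
The exponent cannot be improved. Fix the labels, a positive $\Q^\star$, and $f_2,\dots,f_K$ with $f_2$ bounded below on a cube. Let $f_1$ range over a H\"older ball. On the cube, $f_1(y)$ is a Lipschitz function of $\phi_1(1,y)$, and the conditional density of $Y_{p+1}$ is bounded below. So any filter estimate yields an estimate of $f_1$ with $\mathrm L^1$ error $O(\mathcal R_p)$ there. Revealing $X_{1:p}$ leaves at most $p$ independent draws from $f_1$, to which the classical lower bound $p^{-s/(2s+D)}$ applies (see \cite[Chapter~2]{Tsy} for the method).

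When \hyp{rect} fails, we do not know whether the logarithm in Corollary~\ref{cor:rate} is necessary. Theorem~\ref{th:exact} concerns arbitrary $\mathrm L^1$ errors, and a specific estimator might avoid the worst directions.
\end{remark}

\section{Examples}\label{sec:ex}
The following criteria are proved at the end of Appendix~\ref{app:cond}.

\begin{proposition}\label{prop:criteria}
Assume \hyp{irr}.
\begin{enumerate}[(i)]
\item If $\Q$ is aperiodic and $\int\min_xf_x>0$, then \hyp{rect} holds.
\item If any two rows of $\Q$ have intersecting supports, then \hyp{rect} holds.
\item If the $f_x$ are linearly independent, then \hyp{rank} holds.
\end{enumerate}
\end{proposition}

Thus Gaussian or beta emission laws give the linear rate for every irreducible and aperiodic $\Q$.

For the other two regimes we use a construction of the kind found in \cite{Kai,KR}. The state is $(z,w)\in\{0,1\}^2$. The coordinate $z$ is a Markov chain whose transition matrix $P$ has positive entries and distinct rows. The coordinate $w$ flips exactly when $z$ moves from $1$ to $1$. The matrix $\Q$ is irreducible and aperiodic. It is also invertible, since it acts as $P$ on functions that do not depend on $w$, and as $\left(\begin{smallmatrix}P_{00}&P_{01}\\P_{10}&-P_{11}\end{smallmatrix}\right)$ on functions that change sign with $w$.

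Let $f_{z,w}$ be bounded above and below on $(z,z+1)$ and zero elsewhere. The observations reveal the path of $z$. Hence every nonzero $\M_{1:n}$ has exactly two nonzero rows, and their supports are disjoint. So \hyp{rect} fails, while \hyp{log} holds.
\begin{enumerate}[-]
\item If $f_{z,0}\ne f_{z,1}$ for both values of $z$, then \hyp{id} holds and $\omega(\eps)\asymp\eps\log(1/\eps)$. Moreover, Appendix~\ref{app:lower} exhibits $\wh\theta\in\mathcal B(\theta^\star,\eps)$ whose plug-in filter has an error of at least this order under $\theta^\star$ itself. The linear bound of \cite[Theorem~2.4]{DGL} is therefore false under \hyp{id} alone.
\item If $f_{z,0}=f_{z,1}$ for both values of $z$, the two nonzero rows are orthogonal and have equal Euclidean norms. Then $\sigma_1=\sigma_2$ and $\omega(\eps)\asymp1$.
\end{enumerate}

\appendix
\section{Control of the plug-in errors -- Proofs of Propositions~\ref{prop:filt} and~\ref{prop:smooth}}\label{app:filt}

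\begin{proof}[Proof of Proposition~\ref{prop:filt}]
Let $E_k:=\E_\mu\tv{\nu_k-\wh\nu_k}$. By \eqref{eq:basic} and \eqref{eq:tele}, $E_k\le|\mu-\wh\mu|+m\Delta$ for $k\le m+1$.

Now fix $k\ge2$ and condition on $Y_{1:k-1}$. Write $a=\nu_k$, $b=\wh\nu_k$, $A=\M_{k:k+m-1}$ and $\wh A=\wh\M_{k:k+m-1}$. The next $m$ observations have density $|aA|$. Since $b\ge\wh\delta$, if $a\wh A\neq0$ then $b\wh A\ne0$ and $\wh\nu_{k+m}$ is the normalization of $b\wh A$. The triangle inequality and \eqref{eq:basic} give
\[
|aA|\,\tv{\nu_{k+m}-\wh\nu_{k+m}}\le|aA-a\wh A|+(|aA|-|a\wh A|)_++|a\wh A|\,d(a\wh A,b\wh A)\,.
\]
By \eqref{eq:tele}, the first two terms integrate to at most $3m\Delta/2$. For the third, let $w$ be the normalization of $b\wh A$. Then
\[
a\wh A-|a\wh A|\,w=\sum_x(a(x)-b(x))\big(e_x\wh A-|e_x\wh A|\,w\big)\,.
\]
Since $|b\wh A|\ge\wh\delta\,|e_x\wh A|$, it follows that
\[
\int|a\wh A|\,d(a\wh A,b\wh A)\le\sum_x|a(x)-b(x)|\,\wh\delta^{-\lambda}\int\Phi_\lambda(e_x\wh A,b\wh A)\le\frac{|a-b|}4\,.
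\]
Hence $E_{k+m}\le E_k/2+3m\Delta/2$, and the first bound follows by induction.

The filters are the normalizations of $\nu_k\F(Y_k)$ and $\wh\nu_k\wh\F(Y_k)$. The mass of the first vector is the conditional density of $Y_k$. So \eqref{eq:basic} gives $\E_\mu\tv{\phi_k-\wh\phi_k}\le2E_k+\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
We use the classical two-filter formula. Note that $b_k=\P_\pi(X_k\in\cdot\,|Y_{k+1:n})$. The joint density of $Y_{1:n}$ and $X_k=x$ under $\P_\mu$ is
\[
|\mu\M_{1:k-1}|\;|\pi\M_{k+1:n}|\;u(x)\,,\qquad u(x):=\nu_k(x)f_x(y_k)b_k(x)/\pi(x)\,.
\]
Likewise $\wh\phi_{k|n}$ is the normalization of $\wh u(x):=\wh\nu_k(x)\wh f_x(y_k)\wh b_k(x)/\widetilde\pi(x)$ whenever $\wh u\ne0$. By \eqref{eq:basic}, the error is at most $\int|\mu\M_{1:k-1}|\,|\pi\M_{k+1:n}|\,|u-\wh u|$. Replace $\nu_k$, $f$, $b_k$ and $1/\pi$ in turn by their estimates, and integrate in $y_k$ first. This produces the four terms of the bound.
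\end{proof}

\section{Control of the forgetting coefficient -- Proof of Lemma~\ref{lem:gamma}}\label{app:gamma}

\paragraph{Proof of (i).}
Let $u,v,u',v'$ be nonnegative vectors, $\alpha=|u-u'|$ and $\beta=|v-v'|$. By \eqref{eq:basic} and $d\le1$, we have $|u'|^{1-\lambda}d(u',u)\le\alpha^{1-\lambda}$ and $|v'|^\lambda d(v',v)\le\beta^\lambda$. Also
\[
|u'|^{1-\lambda}|v'|^\lambda\le|u|^{1-\lambda}|v|^\lambda+|u|^{1-\lambda}\beta^\lambda+\alpha^{1-\lambda}|v'|^\lambda\,.
\]
The triangle inequality for $d$ then gives
\[
\Phi_\lambda(u',v')\le\Phi_\lambda(u,v)+2\alpha^{1-\lambda}|v'|^\lambda+(|u|^{1-\lambda}+|u'|^{1-\lambda})\beta^\lambda\,.
\]
Apply this to $\mu\M_{1:n},\nu\M_{1:n},\mu\M'_{1:n},\nu\M'_{1:n}$. By H\"older's inequality and \eqref{eq:tele}, the extra terms integrate to at most $2(n\Delta)^{1-\lambda}+2(n\Delta)^\lambda$. This proves (i) when $n\Delta\le1$, and otherwise (i) is trivial.

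\paragraph{A contraction inequality.}
We claim that for probability vectors $a,b$ and $\lambda\le1/2$,
\begin{equation}\label{eq:contr}
\int\Phi_\lambda(a\M_{1:n},b\M_{1:n})\le4\,d(a,b)^{1-\lambda}\gamma_n(\lambda)\,.
\end{equation}
Put $u=a\M_{1:n}$, $v=b\M_{1:n}$, $u'=(a-b)_+\M_{1:n}$ and $v'=(b-a)_+\M_{1:n}$. Then $u-v=u'-v'$, $u'\le u$ and $v'\le v$. Suppose that $|u|\ge|v|>0$. From
\[
u-|u|\bar v=(u'-|u'|\bar v)-(v'-|v'|\bar v)
\]
we get $|u|\,d(u,v)\le|u'|\,d(u',v)+|v'|\,d(v',v)$. Multiply by $(|v|/|u|)^\lambda$ and use $|u'|,|v'|\le|u|$ to obtain
\[
\Phi_\lambda(u,v)\le\Phi_\lambda(u',v)+\Phi_\lambda(v',v)\,.
\]
If $|v|\ge|u|>0$, then $\Phi_\lambda(u,v)\le\Phi_\lambda(v,u)\le\Phi_\lambda(u',u)+\Phi_\lambda(v',u)$ by symmetry. Both $(a-b)_+$ and $(b-a)_+$ have mass $d(a,b)$. So each of the four terms integrates to at most $d(a,b)^{1-\lambda}\gamma_n(\lambda)$, which proves \eqref{eq:contr}.

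\paragraph{Proof of (ii).}
Fix $\mu,\nu$ and work under $\P_\mu$. Let $R_j$ and $d_j$ be the quantities \eqref{eq:R} after $jn$ observations. The sequence $(R_j)$ is a nonnegative supermartingale with $R_0=1$. Let $\tau$ be the first $j\ge0$ with $d_j<e^{-1/\lambda}$.

On $\{\tau>j\}$ we have $d_j^{1-\lambda}\le e\,d_j$, so \eqref{eq:contr} gives
\[
\E_\mu[R_{j+1}^\lambda d_{j+1}\,|\,Y_{1:jn}]\le(4e/30)R_j^\lambda d_j\le e^{-1}R_j^\lambda d_j\,.
\]
Thus $\E_\mu[R_k^\lambda d_k;\tau\ge k]\le e^{-k}$. Since $d_k\le d_k^{\lambda'/\lambda}$, Jensen's inequality yields $\E_\mu[R_k^{\lambda'}d_k;\tau\ge k]\le e^{-k\lambda'/\lambda}$.

On $\{\tau=j\}$ with $j<k$, apply \eqref{eq:contr} with exponent $\lambda'$ to the remaining observations, and bound $\gamma$ by $1$. This gives
\[
\E_\mu[R_k^{\lambda'}d_k\,|\,Y_{1:jn}]\le4R_j^{\lambda'}e^{-1/(2\lambda)}\,.
\]
By optional stopping, $\E_\mu[R_\tau^{\lambda'};\tau<k]\le1$. Adding the two parts proves the inequality. The last claim follows from $4e^{-8}+e^{-5}\le1/60$. \qed

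\section{Growth of the forgetting time -- Proofs of Propositions~\ref{prop:time} and~\ref{prop:criteria}}\label{app:cond}
Assumption \hyp{irr} holds throughout. Note that $\sigma_1(A)$, $|\pi A|$ and the largest row mass are comparable, uniformly over nonnegative matrices $A$.

\subsection*{Preliminary lemmas}
Patterns compose as relations on $\X$. For $J\subset\X$, write $J\ps$ for the image of $J$ under the pattern $\ps$, and call $\{x\}\ps$ a row of $\ps$. Let $\mathcal S$ be the set of nonempty patterns taken by some $\M_{1:n}$, $n\ge1$, on a set of positive measure. Outside a null set, every nonzero product has its pattern in $\mathcal S$. A nonempty composition of elements of $\mathcal S$ lies in $\mathcal S$. Since $\int\M_{1:n}=\Q^n$, every pair $(x,x')$ belongs to some $\ps\in\mathcal S$.

Let $L(\ps):=\{J\ps:J\subset\X\}$. Call $\pe\in\mathcal S$ \emph{minimal} if $L(\pe)$ has the smallest possible cardinality. Its \emph{atoms} are the nonempty members of $L(\pe)$ that are minimal for inclusion. The next lemma is a form of the classical description of minimal ideals in finite semigroups.

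\begin{lemma}\label{lem:pattern}
Let $\pe$ be minimal, and let $\ps,\pt$ be in $\mathcal S$ or equal to the identity.
\begin{enumerate}[(a)]
\item If $\pt\pe\ps$ is nonempty, it is minimal.
\item The nonempty rows of $\pe$ are exactly its atoms, and distinct atoms are disjoint.
\item If $\pe\ps$ is nonempty, then $J\mapsto J\ps$ sends the atoms of $\pe$ to nonempty, pairwise disjoint sets.
\item Every nonempty row of $\pt\pe$ is an atom of $\pe$.
\end{enumerate}
Moreover, \hyp{rect} holds if and only if $\pe$ has a single atom.
\end{lemma}

\begin{proof}
We have $L(\pt\pe)\subset L(\pe)$, and $J\mapsto J\ps$ maps $L(\pt\pe)$ onto $L(\pt\pe\ps)$. This gives (a). By minimality, $L(\pt\pe)=L(\pe)$ if $\pt\pe\neq\emptyset$, and $J\mapsto J\ps$ is a bijection from $L(\pe)$ to $L(\pe\ps)$ if $\pe\ps\ne\emptyset$. This bijection preserves unions, so it is an order isomorphism and sends atoms to atoms. In particular, if $\pe\ps\pe\neq\emptyset$, then $J\mapsto J\ps\pe$ permutes the atoms of $\pe$.

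Let $\{i\}\pe$ be a nonempty row, $J$ an atom and $x\in J$. Choose $\ps\in\mathcal S$ containing $(x,i)$. Then $J\ps\pe$ contains $\{i\}\pe$, so it is an atom and equals $\{i\}\pe$. If $x$ also lies in an atom $J'$, then $J'\ps\pe=\{i\}\pe$ as well, whence $J=J'$. Conversely an atom is a union of rows, so it is a row. This proves (b). Applying (b) to $\pe\ps$ and to $\pt\pe$ gives (c) and (d). Finally, a nonempty pattern is a rectangle exactly when $L$ has two elements, which is the least possible number.
\end{proof}

\begin{lemma}\label{lem:coal}
For every $\zeta>0$ there is an $n_0$ such that, for all $n\ge n_0$ and $x\in\X$, the following holds with $\P_x$-probability at least $1-\zeta$. The pattern of $\M_{1:n}$ is minimal, and any two nonzero rows $u,v$ of $\M_{1:n}$ with the same support satisfy $d(u,v)\le\zeta$.
\end{lemma}

\begin{proof}
Choose a set $G\subset\Y^\ell$ of positive measure on which $\M_{1:\ell}$ has a minimal pattern $\pe$, with positive entries within a factor $\chi$ of each other. From any state, a word of $G$ is observed within the next $K+\ell$ steps with probability bounded below. So the number $m$ of disjoint occurrences of such words in $Y_{1:n}$ tends to infinity in probability. If $m\ge1$, the pattern of $\M_{1:n}$ is minimal by Lemma~\ref{lem:pattern}(a).

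Suppose that rows $i$ and $j$ of $\M_{1:n}$ have the same nonempty support. Condition the hidden chain on $y_{1:n}$ and on $X_1=i$, or on $X_1=j$. We get two Markov chains with the same transition kernels, whose laws at time $n+1$ are the two normalized rows.

Consider an occurrence other than the first, at positions $t+1,\dots,t+\ell$. The pattern of $\M_{1:t}$ is minimal. Its rows $i$ and $j$ are the same atom $J$, because distinct atoms would remain disjoint by Lemma~\ref{lem:pattern}(c). Both chains lie in $J$ at time $t+1$. By Lemma~\ref{lem:pattern}(d), $J\pe$ is a single atom of $\pe$. Hence the nonzero rows of $A=\M_{t+1:t+\ell}$ indexed by $J$ have a common support.

The conditioned transition from $x\in J$ across the occurrence is proportional to $A(x,x')|e_{x'}\M_{t+\ell+1:n}|$. Any two of these laws are within a factor $\chi^2$ of each other, so the chains can be made to meet with probability at least $\chi^{-2}$. Therefore $d(e_i\M_{1:n},e_j\M_{1:n})\le(1-\chi^{-2})^{m-1}$.
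\end{proof}

\begin{lemma}\label{lem:wedge}
Let $a_n:=\int(\sigma_1\sigma_2)^{1/2}(\M_{1:n})$. Under \hyp{rank}, $a_n\le C\rho^n$ for some $\rho<1$.
\end{lemma}

\begin{proof}
The product $\sigma_1\sigma_2$ is the norm of the second exterior power, so it is submultiplicative. Hence $a_{n+m}\le a_na_m$, and it suffices to prove that $a_n\to0$. Note that $a_n\le\int\sigma_1(\M_{1:n})\le K$. Write $r=\sigma_2/\sigma_1$.

For each pair $(x,z)$, fix a set $G_{x,z}$ of words of a common length, of positive measure, whose matrices $B$ satisfy $B(x,z)\ge c\,\sigma_1(B)>0$. This is possible by irreducibility. Given $\zeta>0$, \hyp{rank} provides a state $z$ and a set $G$ of words of positive measure, whose matrices $H\ne0$ satisfy $r(H)\le\zeta$ and have row $z$ of largest mass.

Work under $\P_\pi$. Given $Y_{1:t}$, put $A=\M_{1:t}$ and pick $x$ with $\nu_{t+1}(x)\ge1/K$. With conditional probability at least some $c(\zeta)>0$, the next observations form a word of $G_{x,z}$ followed by a word of $G$. On this event,
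\[
|\pi ABH|\ge K^{-1}|\pi A|\,B(x,z)\,|e_zH|\,,\qquad\text{so}\qquad\sigma_1(ABH)\ge c_1\sigma_1(A)\sigma_1(B)\sigma_1(H)\,,
\]
where $c_1$ does not depend on $\zeta$. By submultiplicativity, $r(ABH)\le\zeta/c_1^2$. Hence $\tau:=\inf\{t:r(\M_{1:t})\le\zeta/c_1^2\}$ is almost surely finite. Splitting according to the value of $\tau$,
\[
a_n\le\sum_{t\le n}a_{n-t}\int_{\{\tau=t\}}(\sigma_1r^{1/2})(\M_{1:t})+\int_{\{\tau>n\}}\sigma_1(\M_{1:n})\le C\zeta^{1/2}+C\,\P_\pi(\tau>n)\,.
\]
Let $n\to\infty$ and then $\zeta\to0$.
\end{proof}

Put $W(u,v):=\min(|u|,|v|)\,d(u,v)$. If $A=\sum_ig_i^\top w_i$, with probability vectors $g_i$ and nonnegative vectors $w_i$, then
\begin{equation}\label{eq:rankone}
\sigma_2(A)\le2\sum_{i\ne j}W(w_i,w_j)\,.
\end{equation}
Indeed, let $w_j$ have the largest mass, and replace each $w_i$ by $|w_i|\bar w_j$. The resulting matrix has rank at most one, and its entrywise $\ell^1$ distance to $A$ is at most $2\sum_iW(w_i,w_j)$. We also record that if \hyp{rank} fails, then $\sigma_2\ge\zeta\sigma_1$ almost everywhere for some $\zeta>0$ and all $n$. In that case
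\begin{equation}\label{eq:norank}
\inf_n\int\sigma_2(\M_{1:n})>0\,.
\end{equation}

\subsection*{Proof of Proposition~\ref{prop:time}}
(i) Assume \hyp{rank}, and let $u=\mu\M_{1:n}$ and $v=\nu\M_{1:n}$. We have
\[
|u||v|\,d(u,v)\le\sum_{l,l'}|u(l)v(l')-u(l')v(l)|\le C(\sigma_1\sigma_2)(\M_{1:n})\,.
\]
Since $\Phi_\lambda(u,v)\le|u|^{1-2\lambda}(|u||v|d(u,v))^\lambda$, H\"older's inequality gives $\gamma_n(\lambda)\le(Ca_n)^{2\lambda}$. So $T(1/16)<\infty$, and Lemma~\ref{lem:gamma}(ii) gives $T(\lambda)\le C/\lambda$.

If \hyp{rank} fails, apply \eqref{eq:rankone} to the rows of $\M_{1:n}$. With $W\le\Phi_\lambda$ and \eqref{eq:norank}, we get $\gamma_n(\lambda)\ge c>0$ for all $n$ and $\lambda$. Suppose that $T(\lambda)<\infty$ for some $\lambda\le1/16$. By Lemma~\ref{lem:gamma}(ii), $T(\lambda')<\infty$ for all $\lambda'\le\lambda$, and then $\gamma_{kT(\lambda')}(\lambda')\le4e^{-1/(2\lambda')}+e^{-k}$. This is less than $c$ for suitable $\lambda'$ and $k$, a contradiction.

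(ii) Under \hyp{rect}, all nonempty rows of a minimal pattern coincide. By Lemma~\ref{lem:coal} and convexity, the quantities \eqref{eq:R} satisfy $\E_\mu[d;R>0]\le2\zeta$ for $n\ge n_0$. H\"older's inequality and $\E_\mu R\le1$ give $\gamma_n(\lambda)\le(2\zeta)^{1/2}$ for all $\lambda\le1/2$. It remains to choose $\zeta$ small.

(iii) If \hyp{rect} fails, let $\mu$ and $\nu$ be uniform on two distinct atoms of a minimal pattern. By Lemma~\ref{lem:pattern}(c), $R>0$ and $d=1$ almost surely under $\P_\mu$, for every $n$. Thus $\gamma_n(\lambda)\ge\E_\mu[R^\lambda]$, which tends to $1$ as $\lambda\to0$ for each fixed $n$. Hence $T(\lambda)\to\infty$.

Let $q$ be the smallest positive entry of $\Q$. When $R>0$, keeping a single path in $|\nu\M_{1:n}|$ shows that $R\ge K^{-1}q^n\prod_{t\le n}\kappa(Y_t)^{-1}$. Under \hyp{log}, Jensen's inequality gives $\gamma_n(\lambda)\ge e^{-C\lambda n}$. So $T(\lambda)\ge c/\lambda$.

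(iv) With $\Pi=\Diag[\pi]$,
\[
\M^\rev(y_1)\cdots\M^\rev(y_n)=\Pi^{-1}\big(\Q\,\M(y_n)\cdots\M(y_2)\,\F(y_1)\big)^\top\Pi\,.
\]
If $\M(y_n)\cdots\M(y_2)$ has a nonempty rectangular pattern, so does this product, for $y_1$ in a set of positive measure. The identity also gives $a_n^\rev\le Ca_{n-1}$. By Lemma~\ref{lem:wedge} and \eqref{eq:norank}, \hyp{rank} is equivalent to $a_n\to0$. Since reversal is an involution, (iv) follows. \qed

\subsection*{Proof of Proposition~\ref{prop:criteria}}
(i) If $\min_xf_x(y_t)>0$ for all $t$, then $\M_{1:n}$ has the pattern of $\Q^n$. This is $\X\times\X$ for large $n$.

(ii) Suppose that \hyp{rect} fails, and let $J\ne J'$ be atoms of a minimal pattern. Choose a pattern $\ps\in\mathcal S$ of some $\M(y)$ with $J\ps\ne\emptyset$. By Lemma~\ref{lem:pattern}(c), $J\ps$ and $J'\ps$ are nonempty and disjoint. So two rows of $\Q$ have disjoint supports.

(iii) The vector $m_n:=\P_\pi(X_1\in\cdot\,|Y_{1:n})$ is a bounded martingale, so $\E_\pi|m_{n+1}-m_n|\to0$. The matrix $A_n:=\Pi\M_{1:n}/|\pi\M_{1:n}|$ is the conditional law of $(X_1,X_{n+1})$. Let $\Gamma_n:=A_n-m_n^\top\nu_{n+1}$. By Bayes' formula and linear independence,
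\[
\E_\pi\big[|m_{n+1}-m_n|\,\big|\,Y_{1:n}\big]=\sum_i\Big\|\sum_x\Gamma_n(i,x)f_x\Big\|_1\ge c\sum_{i,x}|\Gamma_n(i,x)|\ge c\,\sigma_2(A_n)\,.
\]
As $\sigma_1(A_n)$ is bounded below, $(\sigma_2/\sigma_1)(\M_{1:n})\to0$ in probability. \qed

\section{Lower bounds -- Proof of Theorem~\ref{th:exact}}\label{app:lower}
We drop the stars from $\theta^\star$ and take $\eps$ small. Let two models of $\mathcal B(\theta,\eps)$ have densities $q',q''$ for $Y_{1:n}$ and filters $\phi'_n,\phi''_n$. The triangle inequality gives
\begin{equation}\label{eq:two}
\omega^{\mathrm f}(\eps)\ge\frac12\int\min(q',q'')\,\tv{\phi'_n-\phi''_n}\,.
\end{equation}

\subsection*{First step: a rare observation that reveals the state}
Put $\alpha=\eps/4$ and fix $\zeta\in(0,\alpha]$. Choose disjoint sets $V,V'$ of finite positive measure such that $U=V\cup V'$ satisfies $\int_Uf_x\le\zeta$ for all $x$. Let $g,g'$ be the uniform densities on $V,V'$. For $i\in\X$, let $\theta^i=(\Q,f^i)$, where
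\[
f^i_x:=(1-\alpha)f_x\one_{U^c}+\alpha\one_{\{x=i\}}\,g+c^i_x\,g'
\]
and $c_x^i\ge0$ makes the integral equal to $1$. Then $\Delta(\theta,\theta^i)\le2(\alpha+\zeta)\le\eps$. For $n=1$ and $y_1\in V$, the model $\theta^i$ has density $\alpha\pi(i)g(y_1)$ and filter $e_i$. So \eqref{eq:two} gives
\begin{equation}\label{eq:lin}
\omega^{\mathrm f}(\eps)\ge c\,\eps\,.
\end{equation}

Now suppose that \hyp{rank} fails, and take $n=\lfloor1/\eps\rfloor$. Multiplication by $\Q$ contracts total variation, so \eqref{eq:two} gives $2\omega^{\mathrm f}(\eps)\ge\int W(\pi\M^i_{1:n},\pi\M^j_{1:n})$ for all $i\neq j$. Fix $s\le n$. On the set where $y_s\in V$ and $y_t\notin U$ for all $t\ne s$,
\[
\pi\M^i_{1:n}=\alpha(1-\alpha)^{n-1}g(y_s)\,u_i\,,\qquad u_i:=(\pi\M_{1:s-1})(i)\;e_i\Q\M_{s+1:n}\,.
\]
The vectors $u_i$ depend only on $(y_t)_{t\ne s}$, and $\sum_i|u_i|$ is the density of these observations under $\theta$. So removing the restriction $y_t\notin U$ changes $\int W(u_i,u_j)$ by at most $n\zeta$.

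Put $w_i:=f_i(y_s)u_i$. Then $\int W(w_i,w_j)\,\mathrm dy_s\le W(u_i,u_j)$. Moreover $\Pi\M_{1:n}=\sum_ig_i^\top w_i$, where $g_i^\top$ is the normalized $i$-th column of $\Pi\M_{1:s-1}$. By \eqref{eq:rankone} and \eqref{eq:norank},
\[
\sum_{i\ne j}\int W(u_i,u_j)\ge\frac12\int\sigma_2(\Pi\M_{1:n})\ge c>0\,.
\]
The sets corresponding to different values of $s$ are disjoint. Therefore
\[
2K^2\omega^{\mathrm f}(\eps)\ge n\alpha(1-\alpha)^{n-1}(c-K^2n\zeta)\,.
\]
Letting $\zeta\to0$ shows that $\omega^{\mathrm f}(\eps)$ is bounded below, as required in this case.

\subsection*{Second step: pairs of states that stay apart}
From now on \hyp{rank} holds. Put $\lambda=\lambda_\eps$, $T=T(\lambda)=O(\log(1/\eps))$, $\eta=\eps^{1/2}$ and $\zeta=10^{-4}/(4K^2)$. Let $n_0$ be given by Lemma~\ref{lem:coal} for this $\zeta$.

We claim that for each $\ell$ with $n_0\le\ell<T$ there are states $i_\ell,j_\ell$ and a set $B_\ell\subset\Y^\ell$ with $\P_{j_\ell}(B_\ell)\ge\zeta$ on which the following hold. The pattern of $A=\M_{1:\ell}$ is minimal, the rows $i_\ell$ and $j_\ell$ of $A$ are nonzero with disjoint supports, and
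\begin{equation}\label{eq:ratio}
|e_{i_\ell}A|\ge\zeta\eta\,|e_{j_\ell}A|\,.
\end{equation}

Indeed, $\gamma_\ell(\lambda)>1/60$ and $\eta^\lambda=e^{-6}$. So for some $\mu,\nu$, the quantities \eqref{eq:R} satisfy $\E_\mu[R^\lambda d;R>\eta]\ge1/100$. By H\"older's inequality, $\E_\mu[d;R>\eta]\ge10^{-4}$.

Let $G(u,v):=\min(|u|,|v|/\eta)\,d(u,v)$. For sums of nonnegative vectors $u=\sum_ju_j$ and $v=\sum_iv_i$, convexity gives
\[
d(u,v)\le\sum_{i,j}\frac{|u_j||v_i|}{|u||v|}\,d(u_j,v_i)\,,\qquad\text{and hence}\qquad G(u,v)\le\sum_{i,j}G(u_j,v_i)\,.
\]
Thus $10^{-4}\le\int G(\mu A,\nu A)\le\sum_{i,j}\int G(e_jA,e_iA)$, and some pair $(i,j)$ satisfies
\[
\E_j\Big[\min\Big(1,\frac{|e_iA|}{\eta|e_jA|}\Big)\,d(e_jA,e_iA)\Big]\ge4\zeta\,.
\]
Three events each contribute at most $\zeta$ to this expectation: the failure of the conclusion of Lemma~\ref{lem:coal}, the failure of \eqref{eq:ratio}, and the event that this conclusion holds and the two supports are equal. Outside these events, the supports are disjoint by Lemma~\ref{lem:pattern}(b). This proves the claim.

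\subsection*{Third step: a set that almost always contains the hidden state}
Let $b=\lceil C_1\log(1/\eps)\rceil$, and let $z=z(y_{1:b})$ be the first index of a row of $\M_{1:b}$ of largest mass. For $t\ge b$, let $S_t$ be the support of $e_z\M_{1:t}$.

The largest entry $\M_{1:b}(z,l')$ of row $z$ is at least $\sigma_1/K^2$. For $l\notin S_b$, the minor with rows $z,i$ and columns $l',l$ equals $\M_{1:b}(z,l')\M_{1:b}(i,l)$, and it is at most $\sigma_1\sigma_2$. Hence $\M_{1:b}(i,l)\le K^2\sigma_2$, and $\P_\pi(X_{b+1}\notin S_b)\le Ca_b$. Almost surely, $X_{t+1}\in S_t$ implies $X_{t+2}\in S_{t+1}$. By Lemma~\ref{lem:wedge} we can choose $C_1$ so that
\begin{equation}\label{eq:support}
\P_\pi(X_{t+1}\notin S_t)\le\eps^2\qquad\text{for all }t\ge b\,.
\end{equation}

\subsection*{Last step: rare transitions}
Let $\alpha=\eps/2$ and $\theta'=(\Q',f)$, with $\Q'(x,x')=(1-\alpha)\Q(x,x')+\alpha\pi(x')$. Then $\theta'\in\mathcal B(\theta,\eps)$, and its stationary distribution is $\pi$. Take $n=b+T$, and let $q,q'$ be the densities of $Y_{1:n}$ under $\theta,\theta'$. Keeping the terms that contain exactly one factor $\alpha$, we have, entrywise,
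\begin{equation}\label{eq:expand}
\pi\M'_{1:n}\ge\alpha(1-\alpha)^{n-1}\sum_{s=1}^n|\pi\M_{1:s}|\;\pi\M_{s+1:n}\,.
\end{equation}

For $n_0\le\ell<T$, write $s=n-\ell>b$ and
\[
H_\ell:=\{y_{1:s}:\ i_\ell\in S_s\text{ and }\nu_{s+1}(i_\ell)\ge\pi(i_\ell)/4\}\,.
\]
Intersecting with $\{X_{s+1}=i_\ell\}$ and using \eqref{eq:support}, we get
\[
\P_\pi(H_\ell)\ge\pi(i_\ell)-\pi(i_\ell)/4-\eps^2\ge\pi(i_\ell)/2\,.
\]
Define
\[
h(y_{1:n}):=\alpha(1-\alpha)^{n-1}\sum_{n_0\le\ell<T}|\pi\M_{1:s}|\,\one_{H_\ell}(y_{1:s})\;\pi(j_\ell)\,|e_{j_\ell}\M_{s+1:n}|\,\one_{B_\ell}(y_{s+1:n})\,.
\]
This function has three properties.
\begin{enumerate}[-]
\item Since $n\eps\to0$, we have $\int h\ge c\,\eps(T-n_0)$.
\item On $H_\ell\times B_\ell$, inequality \eqref{eq:ratio} gives
\[
q\ge|\pi\M_{1:s}|\,\nu_{s+1}(i_\ell)\,|e_{i_\ell}\M_{s+1:n}|\ge c\,\eta\,|\pi\M_{1:s}|\,|e_{j_\ell}\M_{s+1:n}|\,.
\]
Hence $h\le CT\eps^{1/2}q$.
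\item Almost everywhere on $H_\ell\times B_\ell$, the set $S_n$ contains the support of $e_{i_\ell}\M_{s+1:n}$, and it equals this support by Lemma~\ref{lem:pattern}(d). It is therefore disjoint from the support of $e_{j_\ell}\M_{s+1:n}$. By \eqref{eq:expand}, $q'\,\nu'_{n+1}(S_n^c)\ge h$.
\end{enumerate}
By \eqref{eq:tele}, $\P_\pi(q'>2q)\le\int|q'-q|\le n\eps$. Hence $\int_{\{q'>2q\}}h\le CTn\eps^{3/2}=o(\eps)$. Using $\tv{\nu'_{n+1}-\nu_{n+1}}\ge\nu'_{n+1}(S_n^c)-\nu_{n+1}(S_n^c)$ and \eqref{eq:support}, we obtain
\[
\int\min(q,q')\,\tv{\nu'_{n+1}-\nu_{n+1}}\ge\frac12\int_{\{q'\le2q\}}h-\eps^2\ge\frac c2\,\eps(T-n_0)-o(\eps)\,.
\]
Finally, $\tv{\nu'_{n+1}-\nu_{n+1}}\le\tv{\phi'_n-\phi_n}+\alpha$. Therefore
\[
\int\min(q,q')\,\tv{\phi'_n-\phi_n}\ge c'\eps T-C\eps\,.
\]
This is in particular a lower bound for the error under $\theta$ of the filter computed from $\theta'$, as used in Section~\ref{sec:ex}. Together with \eqref{eq:two} and \eqref{eq:lin}, it gives $\omega^{\mathrm f}(\eps)\ge c''\eps T$.

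For smoothing, note that $\omega^{\mathrm s}\ge\omega^{\mathrm f}$, and that $\phi_{1|n}$ is the filter of $\theta^\rev$ applied to $Y_n,\dots,Y_1$. The perturbations $\theta\mapsto\theta^i$ and $\theta\mapsto\theta'$ commute with time reversal. The same argument applied to $\theta^\rev$ thus gives $\omega^{\mathrm s}(\eps)\ge c\min\{1,\eps T^\rev(\lambda_\eps)\}$, which completes the proof. \qed

\end{document}
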